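\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title[Oblique Derivative Problem]{A short proof of $C^2$ regularity for the oblique derivative problem with mean Dini coefficients}
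\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Li proved that strong solutions of the oblique derivative problem with mean Dini coefficients are $C^2$ up to the boundary of a $C^{1,\mathrm{Dini}}$ domain. We give a short, self-contained proof. The problem is rewritten as a first-order system, which is estimated by integration by parts and an explicit mollification. No singular integral estimate and no solvability theorem is used. The proof also shows that the first derivatives of the defining function, the boundary coefficients, and the boundary data need only have mean Dini oscillation.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded domain. This paper concerns functions $u\in W^2_2(\Omega)$ that satisfy
\begin{equation}\label{eqn-main}
\begin{cases}
-a_{ij}D_{ij}u+b_iD_iu+cu=f&\text{in }\Omega,\\
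\beta_0u+\beta_iD_iu=g&\text{on }\p\Omega
\end{cases}
\end{equation}
in the strong sense: the equation holds almost everywhere and the boundary condition holds for the traces. Write $\vec A=(a_{ij})$, $\vec b=(b_i)$, and $\vec\beta=(\beta_1,\ldots,\beta_d)$. For $\lambda\in(0,1]$, let $\bS_\lambda$ be the set of symmetric $d\times d$ matrices with eigenvalues in $[\lambda,\lambda^{-1}]$. Our standing assumptions are ellipticity and obliqueness:
\begin{equation}\label{eqn-structure}
\vec A\in\bS_\lambda\ \text{ in }\Omega,\qquad \vec\beta\cdot\vec n<0\ \text{ on }\p\Omega,
\end{equation}
where $\vec n$ is the outward unit normal.

Continuity of $\vec A$ alone does not make $D^2u$ bounded \cite{EM}. Dong and Kim \cite{DK17} showed that $D^2u$ is continuous in the interior if the $L_1$-mean oscillations of $\vec A$ and $f$ satisfy the Dini condition, and the Dirichlet problem was treated in \cite{DEK}. For the oblique derivative problem with H\"older data, Lieberman \cite{Lie} and Safonov \cite{Sa} found that a $C^{1,\alpha}$ boundary suffices for $C^{2,\alpha}$ regularity. Dong, Lee, and Kim \cite{DLK} obtained $u\in C^2(\overline\Omega)$ for mean Dini coefficients, under a double Dini condition on the first derivatives of the boundary and of $\beta_0$, $\vec\beta$, $g$. Dong and Li \cite{DL19} replaced it by the Dini condition. Our purpose is to give an elementary proof of their theorem.

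We use their definitions. A nonnegative function $\theta$ is a \emph{Dini function} if $\int_0^1\theta(r)r^{-1}\,dr<\infty$. The average of $f$ over a set $\cO$ is written $(f)_\cO$, and $\Omega_r(x):=\Omega\cap B_r(x)$.

\begin{definition}
For $f\in L_1(\Omega)$, put
\[
\omega_f(r):=\sup_{x\in\overline\Omega}\big(|f-(f)_{\Omega_r(x)}|\big)_{\Omega_r(x)},\qquad
\rho_f(r):=\sup_{x,y\in\Omega,\ |x-y|\le r}|f(x)-f(y)|.
\]
If $\omega_f$ is a Dini function, $f$ is said to have \emph{$L_1$-mean Dini oscillation}. A function $f\in C^1(\overline\Omega)$ belongs to $C^{1,\mathrm{Dini}}$ if $\rho_{Df}$ is a Dini function, and to $C^{1,\mathrm{DMO}}$ if $\omega_{Df}$ is.
\end{definition}

Since $\omega_f(r)\le\rho_f(2r)$, we have $C^{1,\mathrm{Dini}}\subset C^{1,\mathrm{DMO}}$.

\begin{definition}\label{def-domain}
We call $\Omega$ a $C^{1,\mathrm{Dini}}$ (respectively, $C^{1,\mathrm{DMO}}$) domain if $\Omega=\{\psi>0\}$, where $\psi\in C^1(\bR^d)$, $|D\psi|\ge1$ on $\p\Omega$, and $\psi|_{\overline\Omega}$ belongs to that class.
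\end{definition}

\begin{theorem}\label{thm-main}
Let $\Omega$, $\beta_0$, $\vec\beta$, and $g$ be of class $C^{1,\mathrm{Dini}}$, or more generally of class $C^{1,\mathrm{DMO}}$. Let $\vec A$, $\vec b$, $c$, and $f$ have $L_1$-mean Dini oscillation, and suppose that \eqref{eqn-structure} holds. Then every strong solution $u\in W^2_2(\Omega)$ of \eqref{eqn-main} belongs to $C^2(\overline\Omega)$.
\end{theorem}

\begin{remark}
The $C^{1,\mathrm{Dini}}$ case is \cite[Theorem~1.3]{DL19}. The $C^{1,\mathrm{DMO}}$ case requires no extra work and appears to be new. Domains lying locally above $C^{1,\mathrm{DMO}}$ graphs were introduced by Dong, Jeon, and Vita \cite{DJV}, who note that they need not be $C^{1,\mathrm{Dini}}$. Our proof is local, so it covers them too. We do not discuss the separate result of \cite{DL19} on fully nonlinear equations.
\end{remark}

The proof in \cite{DL19}, which is the only earlier one known to us, bounds the $L_p$-mean oscillation of $D^2u$ with $p<1$, assuming that $u\in C^2(\overline\Omega)$. It uses a weak type-$(1,1)$ estimate from \cite{DLK}, the $W^2_p$ theory in Lipschitz domains from \cite{DL}, Schauder estimates, the regularized distance, Hardy's inequality, and two auxiliary boundary value problems at each scale. The assumption on $u$ is then removed by approximation and the existence theorem of \cite{Sa}. Three observations let us replace all of this by basic facts on Sobolev spaces.

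\begin{enumerate}[(a)]
\item The gradient $Du$ solves a div-curl system. Being of first order, this system can be flattened by a $C^1$ map. If the boundary expression is taken as one of the unknowns, the boundary condition just says that one component vanishes.
\item An explicit formula, \eqref{eqn-S} below, gives a smooth approximation of a vector field. The error is bounded by the $L_1$ norm of the residual in the frozen system.
\item A bounded coefficient with $L_1$-mean oscillation $\omega$ has $L_2$-mean oscillation $O(\omega^{1/2})$. The energy estimate therefore has an error $\omega^{1/2}$, which need not be a Dini function. In the $L_1$ norm of the residual, however, this error is multiplied by a second factor $\omega^{1/2}$. Thus the iteration closes for the given $W^2_2$ solution itself.
\end{enumerate}

Several ingredients are classical. Lemma~\ref{lem-gaffney} is an inequality of Gaffney type, and the nonsymmetric rewriting of the coefficients in its proof also occurs in \cite{DLK}. Odd reflection followed by integration along the oblique direction underlies the Green's function in \cite[Section~6.7]{GT}. The use of mollification for Schauder estimates is due to Trudinger \cite{T}, and the iteration follows Campanato \cite{Cam} and Caffarelli \cite{Caf}. Adding a variable is a device of Agmon \cite{Ag}. Related to (a) and (c), Maz'ya and McOwen \cite{MM} used a system for the gradient to study planar equations with square-Dini coefficients.

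\section{Preliminary}

\subsection{Functions of mean Dini oscillation}

Changes of variables are easiest to handle with a double integral. For a bounded open set $\cO\subset\bR^d$ and a scalar or vector-valued $f\in L_1(\cO)$, let
\[
\mu_f(r):=\sup_{x\in\overline\cO}\ r^{-2d}\int_{\cO\cap B_r(x)}\int_{\cO\cap B_r(x)}|f(y)-f(z)|\,dy\,dz.
\]
Denote by $\cD(\cO)$ the set of $f\in C(\overline\cO)$ for which $\mu_f$ is a Dini function. It contains the Lipschitz functions.

\begin{lemma}\label{lem-dmo}
\begin{enumerate}[\upshape(i)]
\item If $\mu_f$ is a Dini function, then $\mu_f(r)\to0$ as $r\to0$, and $\sum_{k\ge0}\mu_f(\kappa^kr)<\infty$ for all $r>0$ and $\kappa\in(0,1/2]$.
\item Let $f\in\cD(\cO)$. Then $\Xi(f)\in\cD(\cO)$ if $\Xi$ is smooth near $f(\overline\cO)$, and $f\circ\Phi\in\cD(\cO')$ if $\Phi$ is a bi-Lipschitz map of $\cO'$ into $\cO$. The function $(t,x)\mapsto f(x)$ belongs to $\cD((-1,1)\times\cO)$.
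\item If $\Omega$ is as in Definition~\ref{def-domain} and $f$ has $L_1$-mean Dini oscillation, then $f$ agrees almost everywhere with a function in $\cD(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $r^{2d}\mu_f(r)$ is nondecreasing, $\mu_f(r)\le C\int_r^{2r}\mu_f(s)s^{-1}\,ds$. Both claims follow.

(ii) The moduli of the three functions are at most $C\mu_f(r)$, $C\mu_f(Cr)$, and $4\mu_f(r)$, respectively.

(iii) Clearly $\mu_f\le C\omega_f$. Continuity is due to Spanne \cite{S}, and we recall the argument. As $\Omega$ is a bounded $C^1$ domain, $|\Omega_r(x)|\ge r^d/C$ for $x\in\overline\Omega$ and $r\le1$. So the continuous functions $f_k(x):=(f)_{\Omega_{2^{-k}}(x)}$ satisfy $|f_{k+1}-f_k|\le C\mu_f(2^{-k})$ on $\overline\Omega$. By (i) they converge uniformly, and their limit equals $f$ at Lebesgue points.
\end{proof}

\subsection{Div-curl estimates on the half space}

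Let $\bR^d_+=\{y_d>0\}$. For any center $x\in\overline{\bR^d_+}$, set
\begin{gather*}
B_r^+(x):=B_r(x)\cap\bR^d_+,\qquad \Sigma_r(x):=B_r(x)\cap\{y_d=0\},\\
H_r(x):=\{W\in W^1_2(B_r^+(x);\bR^d):\ W_d=0\text{ on }\Sigma_r(x)\}.
\end{gather*}
The set $\Sigma_r(x)$ may be empty, so interior and boundary estimates are proved together. Note that $x+B_r^+(0)\subset B_r^+(x)$. We fix $\zeta\in C_c^\infty(B_1^+(0))$ with $\int\zeta=1$.

Let $\cY$ be the space of pairs consisting of an antisymmetric $d\times d$ matrix and a real number. For $M=(m_{ij})\in\bS_\lambda$ and $T\in\bR^{d\times d}$, define the linear map
\[
\cA_{M,T}:\bR^{d\times d}\to\cY,\qquad
\cA_{M,T}X:=\big(TX-(TX)^\top,\ \tr(MTX)\big).
\]
With the convention $(DW)_{kj}=D_jW_k$, the pair $\cA_{M,I}DW$ consists of the curl $D_jW_k-D_kW_j$ and the divergence $m_{ij}D_iW_j$. In this subsection, $M\in\bS_\lambda$ and $T$ are constant, and $C$ depends only on $d$ and $\lambda$.

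\begin{lemma}\label{lem-gaffney}
If $W\in W^1_2(\bR^d_+;\bR^d)$ and $W_d=0$ on $\{y_d=0\}$, then
\[
\norm{DW}_{L_2(\bR^d_+)}\le C\norm{\cA_{M,I}DW}_{L_2(\bR^d_+)}.
\]
\end{lemma}

\begin{proof}
By density, we may take $W\in C_c^\infty(\bR^d;\bR^d)$ with $W_d\in C_c^\infty(\bR^d_+)$. For fixed indices $i\le j$ and $k$, two integrations by parts give
\[
\int_{\bR^d_+}D_iW_k\,D_kW_j=\int_{\bR^d_+}D_kW_k\,D_iW_j.
\]
There is no boundary term: either one of $j,k$ equals $d$, or both $D_i$ and $D_k$ are tangential. Let $(\tilde m_{ij})$ be the upper triangular matrix with the same quadratic form as $M$. Summing now over all indices,
\begin{align*}
\lambda\int_{\bR^d_+}|DW|^2&\le\int_{\bR^d_+}\tilde m_{ij}D_iW_kD_jW_k\\
&=\int_{\bR^d_+}\tilde m_{ij}D_iW_k\,(D_jW_k-D_kW_j)+\int_{\bR^d_+}D_kW_k\,\tilde m_{ij}D_iW_j.
\end{align*}
Since $(\tilde m_{ij})-M$ is antisymmetric, both integrands are bounded by $C|DW|\,|\cA_{M,I}DW|$. The Cauchy--Schwarz inequality finishes the proof.
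\end{proof}

Localization gives a Caccioppoli inequality.

\begin{lemma}\label{lem-cacc}
There is $\epsi_0=\epsi_0(d,\lambda)\in(0,1)$ with the following property. Suppose that $W\in H_{2r}(x)$ satisfies
\[
\cA(y)DW=\cB(y)W+G(y)\quad\text{in }B_{2r}^+(x),
\]
where $\cA(y)$ and $\cB(y)$ are linear maps into $\cY$, measurable in $y$, with $|\cA-\cA_{M,I}|\le\epsi_0$ and $|\cB|\le1/r$. Then for every constant $q\in\cY$,
\[
(|DW|^2)^{1/2}_{B_r^+(x)}\le Cr^{-1}(|W|)_{B_{2r}^+(x)}+C(|G-q|^2)^{1/2}_{B_{2r}^+(x)}.
\]
\end{lemma}

\begin{proof}
Replacing $W(y)$ by $W(ry)/r$, we may assume $r=1$. Let $\norm{\cdot}_p$ be the norm of $L_p(B_2^+(x))$. Take $\eta\in C_c^\infty(B_2(x))$ with $0\le\eta\le1$, $|D\eta|\le2$, and $\eta=1$ on $B_1(x)$. Then $Z:=\eta^{d+2}W$ satisfies
\[
\cA_{M,I}DZ=\eta^{d+2}q+Y,\qquad |Y|\le\epsi_0|DZ|+|G-q|+C\eta^{d+1}|W|.
\]
Testing with $\zeta(\cdot-x)$, on whose support $\eta=1$, and integrating by parts on the left, we get $|q|\le C\norm{W}_1+C\norm{Y}_2$. Hence Lemma~\ref{lem-gaffney} yields
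\[
\norm{DZ}_2\le C\big(\epsi_0\norm{DZ}_2+\norm{W}_1+\norm{G-q}_2+\norm{\eta^{d+1}W}_2\big).
\]
By H\"older's inequality, and the Sobolev inequality for the even extension of $Z$,
\[
\norm{\eta^{d+1}W}_2\le\norm{Z}_{2+2/d}^{\frac{d+1}{d+2}}\,\norm{W}_1^{\frac1{d+2}}
\le C\norm{DZ}_2^{\frac{d+1}{d+2}}\,\norm{W}_1^{\frac1{d+2}}.
\]
Choose $\epsi_0$ small and use Young's inequality to absorb $\norm{DZ}_2$.
\end{proof}

The next lemma is observation (b). Put $\tau:=\lambda^2/9$.

\begin{lemma}\label{lem-approx}
Let $|T-I|\le1/4$, $W\in H_r(x)$, $q\in\cY$, and $\kappa\in(0,\tau]$. Then there is an affine function $\ell\in H_{\kappa r}(x)$ such that
\[
\frac1{\kappa r}(|W-\ell|)_{B_{\kappa r}^+(x)}
\le\frac{C\kappa}r(|W|)_{B_r^+(x)}+C\kappa^{-d-1}\big(|\cA_{M,T}DW-q|\big)_{B_r^+(x)}.
\]
\end{lemma}

\begin{proof}
Again assume $r=1$, and omit the center $x$ from the notation for balls. Write $q=(\Lambda,q_0)$ and set
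\[
\delta:=\norm{\cA_{M,T}DW-q}_{L_1(B_1^+)},\qquad U:=TW,\qquad \nu:=(T^\top)^{-1}e_d.
\]
Then $\cA_{M,T}DW=\cA_{M,I}DU$, $\nu\cdot U=W_d$, and $|\nu-e_d|\le1/3$. With $\Delta_M:=m_{ij}D_{ij}$, we have, in the sense of distributions in $B_1^+$,
\begin{equation}\label{eqn-U}
\Delta_MU_k=D_i\big(m_{ij}(D_jU_k-D_kU_j-\Lambda_{kj})\big)+D_k\big(m_{ij}D_iU_j-q_0\big).
\end{equation}
Thus $\Delta_MU=\dv\Gamma$, where $\Gamma\in L_2(B_1^+)$ and $\norm{\Gamma}_{L_1(B_1^+)}\le C\delta$.

\emph{Step 1: Reflection.}
The linear map $\sigma y:=y-2y_dMe_d/m_{dd}$ fixes $\{y_d=0\}$ pointwise and exchanges the two half spaces. It satisfies $\sigma^2=I$ and $\sigma M\sigma^\top=M$. If $y\in B_{3\tau}$ and $y_d<0$, then $|\sigma y-x|<3\tau(1+2\lambda^{-2})\le1$. We can therefore define $v$ on $B_{3\tau}$ by
\[
v:=W_d\ \text{ for }y_d>0,\qquad v:=-W_d\circ\sigma\ \text{ for }y_d<0,
\]
and $v\in W^1_2(B_{3\tau})$ by the boundary condition. For $\varphi\in C_c^\infty(B_{3\tau})$, a change of variables gives
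\[
\int_{B_{3\tau}}MDv\cdot D\varphi=\int_{B_1^+}MDW_d\cdot D(\varphi-\varphi\circ\sigma).
\]
The function $\varphi-\varphi\circ\sigma$ vanishes on $\p B_1^+$, so it is an admissible test function in \eqref{eqn-U}. As $W_d=\nu\cdot U$, we conclude that
\[
\Delta_Mv=\dv\Gamma'\ \text{ in }B_{3\tau},\qquad \norm{\Gamma'}_{L_1(B_{3\tau})}\le C\delta.
\]

\emph{Step 2: Mollification.}
Take a fixed nonzero, nonnegative function in $C_c^\infty((0,\lambda/4))$. Let $\phi_0$ be the multiple of it for which $\phi(y):=\phi_0(M^{-1}y\cdot y)$ has integral one, and put
\[
\chi(y):=\frac12\int_{M^{-1}y\cdot y}^\infty\phi_0(s)\,ds.
\]
Then $\phi,\chi\in C_c^\infty(B_{1/2}(0))$, $\phi\circ\sigma=\phi$, and $MD\chi=-y\phi$. The last identity shows that $\phi_t:=t^{-d}\phi(\cdot/t)$ and $\chi_t:=t^{-d}\chi(\cdot/t)$ satisfy $\p_t\phi_t=t\Delta_M\chi_t$.

For $y\in B_\tau^+\cup\Sigma_\tau$ and $0<t\le\tau$, define
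\begin{equation}\label{eqn-S}
S_t(y):=(\phi_t*U)(y+t\nu)-\int_0^t(\phi_t*Dv)(y+s\nu)\,ds.
\end{equation}
This makes sense: $|\nu|\le4/3$ gives $B_{t/2}(y+s\nu)\subset B_{3\tau}$ for $0\le s\le t$, and $\nu_d\ge2/3$ gives $B_{t/2}(y+t\nu)\subset\bR^d_+$. As $t\to0$, we have $S_t\to U$ in $L_1(B_\tau^+)$, since the integral term has norm at most $t\norm{Dv}_{L_1(B_{3\tau})}$. We differentiate in $t$, using that $Dv=(DU)^\top\nu$ where $y_d>0$:
\begin{align*}
\p_tS_t(y)-\Lambda\nu
&=t\,(\chi_t*\dv\Gamma)(y+t\nu)
+\big(\phi_t*[(DU-(DU)^\top-\Lambda)\nu]\big)(y+t\nu)\\
&\quad-t\int_0^t(D\chi_t*\dv\Gamma')(y+s\nu)\,ds.
\end{align*}
Move the divergences onto the kernels. Since $\norm{D^j\chi_t}_{L_1}\le Ct^{-j}$ for $j=1,2$, each of the three terms has $L_1(B_\tau^+)$ norm at most $C\delta$. Integrating over $0<t<\tau$, we find that the smooth function $h:=T^{-1}(S_\tau-\tau\Lambda\nu)$ satisfies
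\begin{equation}\label{est-h}
\norm{W-h}_{L_1(B_\tau^+)}\le C\delta,\qquad
\sup_{B_\tau^+}|D^2h|\le C\norm{W}_{L_1(B_1^+)}.
\end{equation}
The second bound comes from putting all derivatives in \eqref{eqn-S} on $\phi_\tau$.

\emph{Step 3: The affine function.}
We have $\nu\cdot\Lambda\nu=0$ by antisymmetry. So the fundamental theorem of calculus gives
\[
h_d=\nu\cdot S_\tau=\phi_\tau*v.
\]
This vanishes on $\Sigma_\tau$, because $v$ is odd and $\phi$ is even under $\sigma$. Let $\ell$ be the first-order Taylor polynomial of $h$ at a point of $\Sigma_\kappa$, or at $x$ if $\Sigma_\kappa$ is empty. Then $\ell\in H_\kappa(x)$. By \eqref{est-h} and the convexity of $B_\kappa^+$,
\[
\norm{W-\ell}_{L_1(B_\kappa^+)}\le C\kappa^{d+2}\norm{W}_{L_1(B_1^+)}+C\delta.
\]
Dividing by $\kappa|B_\kappa^+|$ proves the lemma.
\end{proof}

\section{$L_1$-Excess Estimate}

Let $y_0\in\overline{\bR^d_+}$, and suppose that $V\in H_{2R}(y_0)$ solves the first-order system
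\begin{equation}\label{eqn-system}
\cA(y)DV=\cB(y)V+F(y)\quad\text{in }B_{2R}^+(y_0),\qquad \cA(y):=\cA_{M(y),T(y)}.
\end{equation}
Here $\cB(y):\bR^d\to\cY$ is linear, $F(y)\in\cY$, and
\begin{equation}\label{cond-system}
M,T,\cB,F\in\cD(B_{2R}^+(y_0)),\qquad M(y)\in\bS_\lambda,\qquad T(y_0)=I.
\end{equation}
The coefficients are continuous, so after decreasing $R$ we also have
\begin{equation}\label{cond-small}
R\le1,\qquad|\cA-\cA(y_0)|\le\epsi_0,\qquad|T-I|\le1/4,\qquad|\cB|\le1/R.
\end{equation}
Collect the coefficients in $K:=(\cA,\cB,F)$, and let $\omega(r):=r+\mu_K(r)$. This is a Dini function. For $x\in\overline{B_R^+(y_0)}$, $r\in(0,R]$, and an affine function $\ell$, define the excess and the size of $\ell$ by
\[
E(x,r,\ell):=r^{-1}(|V-\ell|)_{B_r^+(x)},\qquad N(x,\ell):=1+|\ell(x)|+|D\ell|.
\]

\begin{proposition}\label{prop-excess}
Assume \eqref{eqn-system}--\eqref{cond-small}. Let $x\in\overline{B_R^+(y_0)}$, $r\in(0,R]$, and $\kappa\in(0,\tau/2]$. For every affine $\ell\in H_r(x)$ there is an affine $\ell'\in H_{\kappa r}(x)$ such that
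\[
E(x,\kappa r,\ell')\le C_0\big(\kappa+\kappa^{-d-1}\omega(r)^{1/2}\big)E(x,r,\ell)+C_0\kappa^{-d-1}\omega(r)N(x,\ell),
\]
where $C_0$ depends only on $d$, $\lambda$, and $\sup|K|$.
\end{proposition}

\begin{proof}
Abbreviate $E=E(x,r,\ell)$, $N=N(x,\ell)$, and $\omega=\omega(r)$. The average of $(|K-K(z)|)_{B_r^+(x)}$ over $z\in B_r^+(x)$ is at most $C\mu_K(r)$. Fix a point $z\in B_r^+(x)$ at which this bound holds, and put $\theta(y):=r+|K(y)-K(z)|$. Since $\theta$ is bounded,
\begin{equation}\label{est-theta}
(\theta)_{B_r^+(x)}+(\theta^2)_{B_r^+(x)}\le C\omega.
\end{equation}

The function $W:=V-\ell\in H_r(x)$ satisfies
\[
\cA DW=\cB W+G,\qquad G:=F+\cB\ell-\cA D\ell.
\]
With $q:=G(z)$ we have $|G-q|\le C\theta N$ in $B_r^+(x)$. Lemma~\ref{lem-cacc}, applied with the matrix $M(y_0)$ and radius $r/2$, gives
\begin{equation}\label{est-DW}
(|DW|^2)^{1/2}_{B_{r/2}^+(x)}\le C(E+\omega^{1/2}N).
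\end{equation}

Now freeze the system at $z$. The residual is
\[
\cA(z)DW-q=(\cA(z)-\cA)DW+\cB W+(G-q).
\]
By the Cauchy--Schwarz inequality, \eqref{est-theta}, \eqref{est-DW}, and $r\le\omega^{1/2}$,
\begin{align*}
\big(|\cA(z)DW-q|\big)_{B_{r/2}^+(x)}
&\le C\omega^{1/2}(E+\omega^{1/2}N)+CrE+C\omega N\\
&\le C\omega^{1/2}E+C\omega N.
\end{align*}
Apply Lemma~\ref{lem-approx} to $W$ with $M(z)$, $T(z)$, $r/2$, $2\kappa$ in place of $M$, $T$, $r$, $\kappa$. Adding the resulting affine function to $\ell$ gives $\ell'$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

By Lemma~\ref{lem-dmo}(iii), we may assume that $\vec A,\vec b,c,f\in\cD(\Omega)$. The Lipschitz functions $\psi,\beta_0,\vec\beta,g$ and their first derivatives also belong to $\cD(\Omega)$. Obliqueness means that $\vec\beta\cdot D\psi>0$ on $\p\Omega$. Fix $x_0\in\overline\Omega$. We show that $u$ is $C^2$ in a neighborhood of $x_0$ in $\overline\Omega$. Steps 2--4 use the hypotheses only near $x_0$.

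\medskip
\emph{Step 1: Removing the zeroth-order terms.}
The function $\tilde u(t,x):=e^tu(x)$ satisfies
\[
\begin{cases}
-D_{tt}\tilde u-a_{ij}D_{ij}\tilde u+(c+1)D_t\tilde u+b_iD_i\tilde u=e^tf&\text{in }(-1,1)\times\Omega,\\
\beta_0D_t\tilde u+\beta_iD_i\tilde u=e^tg&\text{on }(-1,1)\times\p\Omega.
\end{cases}
\]
Near $(0,x_0)$, this is an elliptic oblique derivative problem in dimension $d+1$ with defining function $\psi(x)$. By Lemma~\ref{lem-dmo}(ii), its coefficients and data have the regularity just listed. Since regularity of $\tilde u$ implies that of $u$, we may assume $c=\beta_0=0$.

\medskip
\emph{Step 2: Reduction to the first-order system.}
If $x_0\in\Omega$, translate so that a ball $B_{2R}(x_0)$ lies in $\Omega\cap\bR^d_+$. Then $V:=Du$ satisfies $\cA_{\vec A,I}DV=(0,\vec b\cdot V-f)$. This is of the form \eqref{eqn-system}--\eqref{cond-system}, with $y_0=x_0$.

Suppose now that $x_0\in\p\Omega$. Apply a rigid motion, and multiply $\psi$ and the boundary condition by positive constants, so that
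\[
x_0=0,\qquad\vec\beta(0)=e_d,\qquad D_d\psi(0)=1.
\]
The map $\Psi(x):=(x_1,\ldots,x_{d-1},\psi(x))$ has a $C^1$ inverse $\Phi$ near $y_0:=0$. For small $R$, the map $\Phi$ is bi-Lipschitz on $B_{2R}(0)$, and it takes $B_{2R}^+(0)$ into $\Omega$ and $\Sigma_{2R}(0)$ into $\p\Omega$. A hat will denote composition with $\Phi$. Put
\[
J:=D\Phi=(\widehat{D\Psi})^{-1},\qquad M:=J^{-1}\widehat{\vec A}\,(J^{-1})^\top,\qquad P:=\widehat{Du}\in W^1_2(B_{2R}^+(0);\bR^d).
\]
By the chain rule, $J^\top DP=J^\top\widehat{D^2u}\,J$. This matrix is symmetric, and $\tr(MJ^\top DP)=\tr(\widehat{\vec A}\,\widehat{D^2u})$. Therefore
\begin{equation}\label{eqn-P}
\cA_{M,J^\top}DP=(0,\ \widehat{\vec b}\cdot P-\hat f).
\end{equation}

Let $\Theta(y)$ be the constant matrix $J(0)^\top$ with its last row replaced by $\widehat{\vec\beta}(y)$. Since $J(0)e_d=e_d=\vec\beta(0)$, we have $\Theta(0)=J(0)^\top$. So $\Theta$ is invertible on $\overline{B_{2R}^+(0)}$ for small $R$. Define
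\[
V:=\Theta P-\hat g\,e_d.
\]
Its last component is $\widehat{\vec\beta}\cdot P-\hat g$, so the boundary condition says exactly that $V\in H_{2R}(0)$. With $\gamma:=\hat g\,\Theta^{-1}e_d$, we have
\[
P=\Theta^{-1}V+\gamma,\qquad DP=\Theta^{-1}DV+(D\Theta^{-1})V+D\gamma,
\]
where $(D\Theta^{-1})V$ is the matrix with columns $D_j(\Theta^{-1})V$. Substituting into \eqref{eqn-P} gives \eqref{eqn-system} with $T:=J^\top\Theta^{-1}$ and
\begin{align*}
\cB V&:=(0,\ \widehat{\vec b}\cdot\Theta^{-1}V)-\cA_{M,J^\top}\big((D\Theta^{-1})V\big),\\
F&:=(0,\ \widehat{\vec b}\cdot\gamma-\hat f)-\cA_{M,J^\top}D\gamma.
\end{align*}
The coefficients $M,T,\cB,F$ are smooth functions of
\[
(\vec A,\ \vec b,\ f,\ \vec\beta,\ g,\ D\vec\beta,\ Dg,\ D\psi)\circ\Phi.
\]
Hence they belong to $\cD(B_{2R}^+(0))$ by Lemma~\ref{lem-dmo}(ii). Also $T(0)=I$, and $M\in\bS_\lambda$ after decreasing $\lambda$. Thus \eqref{cond-system} holds.

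In both cases we decrease $R$ to obtain \eqref{cond-small}. Since $\Theta$, $\gamma$, and $\Psi$ are $C^1$, it remains to show that $DV$ has a continuous representative on $\overline{B_R^+(y_0)}$.

\medskip
\emph{Step 3: Iteration.}
Fix $\kappa\in(0,\tau/2]$ with $C_0\kappa\le1/4$. By Lemma~\ref{lem-dmo}(i), there is $r_0\in(0,R]$ such that $C_0\kappa^{-d-1}\omega(r)^{1/2}\le1/4$ for $r\le r_0$. Put $r_k:=\kappa^kr_0$ and $\omega_k:=\omega(r_k)$. The same lemma gives $\sum_k\omega_k<\infty$.

Let $x\in\overline{B_R^+(y_0)}$. The constants below may depend on $\kappa$, $r_0$, the coefficients, and $\norm{V}_{L_1}$, but not on $x$ or $k$. Starting from $\ell_0=0$, Proposition~\ref{prop-excess} produces affine functions $\ell_k\in H_{r_k}(x)$ such that $E_k:=E(x,r_k,\ell_k)$ and $N_k:=N(x,\ell_k)$ satisfy
\begin{equation}\label{est-rec}
E_{k+1}\le\tfrac12E_k+C\omega_kN_k.
\end{equation}
All norms on the affine functions on $B_1^+(0)$ are equivalent. Scaling this fact, and using $r_{k+1}\le1$, we get
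\begin{equation}\label{est-incr}
\begin{split}
|\ell_{k+1}(x)-\ell_k(x)|+|D\ell_{k+1}-D\ell_k|
&\le Cr_{k+1}^{-1}(|\ell_{k+1}-\ell_k|)_{B_{r_{k+1}}^+(x)}\\
&\le C_1(E_k+E_{k+1}).
\end{split}
\end{equation}
Combining \eqref{est-incr} and \eqref{est-rec},
\[
N_{k+1}+3C_1E_{k+1}\le N_k+C_1E_k+4C_1E_{k+1}\le(1+C\omega_k)(N_k+3C_1E_k).
\]
We have $N_0=1$, $E_0\le C$, and $\prod_k(1+C\omega_k)<\infty$. Hence $N_k\le C$ for all $k$. Now \eqref{est-rec} gives
\begin{equation}\label{est-sum}
E_k\le C\delta_k,\qquad\text{where}\quad\delta_k:=2^{-k}+\sum_{j<k}2^{j-k}\omega_j.
\end{equation}
The sequence $\delta_k$ is summable and does not depend on $x$.

\medskip
\emph{Step 4: Continuity of $DV$.}
The mollifications
\[
Q_k(x):=\int DV(x+r_ky)\,\zeta(y)\,dy
\]
are continuous on $\overline{B_R^+(y_0)}$ and converge to $DV$ in $L_2(B_R^+(y_0))$. Let $\ell_k$ be the affine functions constructed at the point $x$. Integrating by parts,
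\[
|Q_k(x)-D\ell_k|=r_k^{-1}\Big|\int(V-\ell_k)(x+r_ky)\otimes D\zeta(y)\,dy\Big|\le CE_k.
\]
Together with \eqref{est-incr} and \eqref{est-sum}, this yields
\[
\sup_{\overline{B_R^+(y_0)}}|Q_{k+1}-Q_k|\le C(\delta_k+\delta_{k+1}).
\]
So $Q_k$ converges uniformly, and its limit is a continuous representative of $DV$. Thus $V\in C^1(\overline{B_R^+(y_0)})$, and by Step 2, $u$ is $C^2$ in a neighborhood of $x_0$ in $\overline\Omega$. As $x_0$ was arbitrary, $u\in C^2(\overline\Omega)$. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

\bibitem{Caf} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem{Cam} S. Campanato, \emph{Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$}, Ann. Mat. Pura Appl. (4) \textbf{69} (1965), 321--381.

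\bibitem{DEK} H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: Part II}, arXiv:1704.01520.

\bibitem{DJV} H. Dong, S. Jeon, and S. Vita, \emph{Schauder type estimates for degenerate or singular elliptic equations with DMO coefficients}, arXiv:2311.06846.

\bibitem{DK17} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, arXiv:1607.04361.

\bibitem{DLK} H. Dong, J. Lee, and S. Kim, \emph{On conormal and oblique derivative problem for elliptic equations with Dini mean oscillation coefficients}, arXiv:1801.09836.

\bibitem{DL} H. Dong and Z. Li, \emph{On the $W^2_p$ estimate for oblique derivative problem in Lipschitz domains}, arXiv:1808.02124.

\bibitem{DL19} H. Dong and Z. Li, \emph{$C^2$ estimate for oblique derivative problem with mean Dini coefficients}, arXiv:1904.02766.

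\bibitem{EM} L. Escauriaza and S. Montaner, \emph{Some remarks on the $L^p$ regularity of second derivatives of solutions to non-divergence elliptic equations and the Dini condition}, arXiv:1606.05577.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Lie} G. M. Lieberman, \emph{Oblique derivative problems in Lipschitz domains. I. Continuous boundary data}, Boll. Un. Mat. Ital. B (7) \textbf{1} (1987), 1185--1210.

\bibitem{MM} V. Maz'ya and R. McOwen, \emph{Second-order differentiability for solutions of elliptic equations in the plane}, arXiv:1303.3254.

\bibitem{Sa} M. V. Safonov, \emph{On the oblique derivative problem for second order elliptic equations}, Comm. Partial Differential Equations \textbf{20} (1995), 1349--1367.

\bibitem{S} S. Spanne, \emph{Some function spaces defined using the mean oscillation over cubes}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{19} (1965), 593--608.

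\bibitem{T} N. S. Trudinger, \emph{A new approach to the Schauder estimates for linear elliptic equations}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 52--59.

\end{thebibliography}

\end{document}
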